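\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Polynomial convergence of singular K\"ahler-Einstein metrics]{A short proof of polynomial convergence for singular K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Consider a point in a non-collapsed limit of polarized
  K\"ahler-Einstein manifolds, whose germ is biholomorphic to that of
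  its tangent cone. Chiu-Sz\'ekelyhidi proved that the K\"ahler
  potential of the limit metric approaches the potential of the cone at
  a polynomial rate. We give a short proof of this theorem, for cones
  with arbitrary singular sets. The nonlinear estimates are replaced by
  the mean value inequality, applied once for each of the two metrics,
  and the use of K-stability is replaced by an argument with finite
  jets.
\end{abstract}

\maketitle

\section{Introduction}
Singular K\"ahler-Einstein metrics arise both from pluripotential
theory, as in Eyssidieux-Guedj-Zeriahi~\cite{EGZ}, and as limits of
smooth metrics. A basic problem is to describe them near their
singularities. Hein-Sun~\cite{HS} proved polynomial convergence to the
tangent cone for a class of isolated Calabi-Yau singularities, and
Chiu-Sz\'ekelyhidi~\cite{CS} obtained a version for potentials that
allows the cone to have any singular set. More recently
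Zhang~\cite{Zhang} characterized polynomial convergence when the cross
section is smooth, and Liu~\cite{Liu} adapted the iteration
of~\cite{CS} to construct complete Calabi-Yau metrics.

The purpose of this paper is to give a simpler proof of the main
theorem of~\cite{CS}. Let $(Z,p)$ be a non-collapsed pointed
Gromov-Hausdorff limit of complete polarized K\"ahler-Einstein
manifolds $M_i$ of complex dimension $n$, with Einstein constants in
$[-1,1]$. By Donaldson-Sun~\cite{DS14,DS17}, $Z$ is a normal complex
space with a singular K\"ahler-Einstein metric $\omega_Z$. It has a
unique tangent cone $Z_p$ at $p$, which is a normal affine variety with
a Ricci flat cone metric $\omega_{Z_p}$ and vertex $o$.

\begin{thm}\label{thm:main}
  Assume that the germs $(Z,p)$ and $(Z_p,o)$ are biholomorphic. Then
  there are $r_0, C,\alpha>0$, a biholomorphism $\phi$ from
  $B(o,r_0)\subset Z_p$ onto a neighborhood of $p$ with $\phi(o)=p$,
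  and a function $u$ on $B(o,r_0)$, such that
  \[ \phi^*\omega_Z=\omega_{Z_p}+\ddb u \]
  on the regular set, and
  \[ \sup_{B(o,r)}|u|\le Cr^{2+\alpha}\quad\text{for all } 0<r<r_0. \]
\end{thm}

This is \cite[Theorem 1.1]{CS}, with the small addition that one
function $u$ serves for all $r$. We do not treat the other two theorems
in the introduction of that paper.

We keep the basic strategy of~\cite{CS}. The difference of the two
potentials is modeled on a harmonic function, whose components of
degree at most two are absorbed by pluriharmonic functions and
automorphisms. Arguments of this type go back to
Allard-Almgren~\cite{AA}, and in the present setting to
Cheeger-Tian~\cite{CT}, Hein-Sun~\cite{HS} and
Sz\'ekelyhidi~\cite{Sz20}. The simplification comes from three changes.

The first concerns the non-concentration estimate, which is the main
technical ingredient of~\cite{CS} and is proved there with barrier
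functions and an induction on the singular strata. We observe that by
the arithmetic-geometric mean inequality, familiar from the study of
the Calabi conjecture, the difference of the potentials is almost
subharmonic for one metric and almost superharmonic for the other. Both
metrics satisfy the mean value inequality, and this proves the estimate
in a few lines.

Second, we fix the holomorphic coordinates at all scales before making
any estimate. The rescaled metrics are then known in advance to
converge smoothly on the regular set, so linear elliptic theory
suffices and no smallness condition has to be propagated from one scale
to the next. This removes the families of model metrics, the comparison
of distance functions, and the use of Savin's theorem~\cite{Savin}.

Third, the coordinates in~\cite{CS} are found using the K-stability
results of Li-Xu~\cite{LX} and Li-Wang-Xu~\cite{LWX}, together with a
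slice theorem. We obtain them from the local structure of a single
orbit of a group of jets, and the strong form of Artin's approximation
theorem. Apart from this classical theorem, we rely only on the
structure theory of Cheeger-Colding-Tian and Donaldson-Sun, standard
linear analysis on Ricci limit spaces, and basic facts about normal
complex spaces. No result of~\cite{CS} is used.

The non-concentration estimate is proved in Section~\ref{sec:nonc}. In
Section~\ref{sec:decay} we define a gauge, and show that its existence
implies the conclusion of Theorem~\ref{thm:main}. In
Section~\ref{sec:gauge} we construct a gauge.

\section{Non-concentration}\label{sec:nonc}
Write $X=Z_p$, let $r$ be the distance from $o$, and set
\[ \psi=r^2/2,\qquad \omega=\omega_{Z_p}=\ddb\psi,\qquad B_s=\{r<s\}. \]
We denote the norm of $L^2(B_1,\omega^n)$ by $\|\cdot\|$, and we put
$\Delta_\eta u=\mathrm{tr}_\eta\,\ddb u$. Differential equations and
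inequalities are understood to hold on the regular set.

We recall the following from \cite[Section 2]{DS17}. There is an
embedding $X\subset\CC^N$ in which the dilations of the cone are
\[ \delta_t(z)=(t^{d_1}z_1,\ldots,t^{d_N}z_N),\qquad d_a>0. \]
The degree of a homogeneous function or polynomial always refers to
these dilations. The Reeb field $\xi=J(r\partial_r)$ generates
holomorphic isometries of $X$ preserving $r$. The metric $\omega_Z$ has
continuous local potentials. In both $X$ and $Z$ the metric and
analytic singular sets agree.

The singular set has Hausdorff codimension at least four~\cite{CCT}, so
there are cutoff functions that vanish near it, tend to $1$ on the
regular set, and have gradients tending to zero in $L^2_{loc}$. Let $u$
be locally bounded and smooth on the regular set, with $\Delta u\ge-A$
for a constant $A\geq 0$. Using these cutoffs in the Caccioppoli
inequality shows that $u\in W^{1,2}_{loc}$, and that $\Delta u\ge -A$
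holds weakly across the singular set. We therefore have the following
standard facts, on $X$ and on each of the spaces $(Z,4^j\omega_Z)$,
$j\ge0$.
\begin{itemize}
\item[(A)] If $u$ is as above on $B(x,s)$, where $s\le 1$ and $x$ is
  within distance $3$ of the base point, then
  $\sup_{B(x,s/2)}u\le C_s(\|u\|_{L^2(B(x,s))}+A)$, with $C_s$
  independent of $j$. This follows by Moser iteration, since the
  uniform local Sobolev inequality of the rescaled $M_i$ passes to the
  limit.
\item[(B)] If $u$ is locally bounded and $\Delta u$ is constant, then
  $u$ is locally Lipschitz, also across the singular set
  \cite[Theorem 3.1]{Jiang}.
\end{itemize}

The next estimate takes the place of \cite[Theorem 2.1]{CS}.

\begin{prop}\label{prop:nonc}
  Let $\eta$ be the pullback of $4^j\omega_Z$ under a holomorphic open
  embedding of $B_1$ into the ball of radius $3$ about $p$ in
  $(Z,4^j\omega_Z)$. Suppose that
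  \[ \eta=\omega+\ddb u,\qquad \eta^n=e^f\omega^n, \]
  with $u$ continuous and $|f|\le1$. If the balls of radius $s\le 1$
  about $x$ for both metrics are contained in $B_1$, then
  \[ |u(x)|\le C_s\big(\|u\|+\sup_{B_1}|f|\big), \]
  where $C_s$ is independent of $j$ and of the embedding.
\end{prop}
\begin{proof}
  By the arithmetic-geometric mean inequality,
  \begin{align*}
    \Delta_\omega u&=\mathrm{tr}_\omega\eta-n\ge n(e^{f/n}-1)\ge f,\\
    \Delta_\eta(-u)&=\mathrm{tr}_\eta\omega-n\ge n(e^{-f/n}-1)\ge -f.
  \end{align*}
  Apply (A) to $u$ on $X$, and to $-u$ on $(Z,4^j\omega_Z)$. The two
  $L^2$ norms are comparable because $|f|\le1$.
\end{proof}

\section{Decay estimate}\label{sec:decay}
Let $G$ be the group of biholomorphisms of $X$ that commute with the
dilations, with the topology of locally uniform convergence. Its
elements fix $o$ and preserve $\xi$. By normality, a homogeneous
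holomorphic function on the regular set is the restriction of a
homogeneous polynomial. In particular the components of elements of $G$
lie in fixed finite dimensional spaces.

Harmonic functions will always be assumed to be locally bounded, also
near singular points. Separation of variables holds on $X$
\cite[Theorem 3.1]{Huang}: the degrees of homogeneous harmonic
functions form a discrete set with finite multiplicities, different
degrees are orthogonal on each $B_s$, and a harmonic function on $B_1$
is the sum of its homogeneous components in $L^2(B_s)$ for all $s<1$.
Let $\cH$ be the span of the real homogeneous harmonic functions of
degree at most $2$, let $\mu>2$ be the next degree, and define
\[ E(u)=\min_{h\in\cH}\|u-h\|. \]
Suppose that $h\in L^2(B_1)$ is harmonic, and that $\sigma\in G$
satisfies $r\circ\sigma=r/2$. Then $\delta_2\sigma$ preserves $\psi$,
$\omega$ and $\cH$, so expanding $h$ gives
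\begin{equation}\label{eq:gap}
  E(4h\circ\sigma)=E(4h\circ\delta_{1/2})\le 2^{2-\mu}E(h).
\end{equation}

Let $\cP\subset\cH$ be spanned by the real parts of homogeneous
holomorphic functions of degree at most $2$, and note that $G$
preserves $\cP$. Let $\cQ\subset\cH$ consist of the $\xi$-invariant
elements that are homogeneous of degree $2$. The following lemma is
known. See \cite{CT,CH,HS} for smooth cross sections, and
\cite{Chiu}, \cite[Lemma 3.1]{CS}, \cite[Section 4.3]{Liu} in general.
We include a proof by the classical Lichnerowicz-Matsushima
computation in its weighted form (see Futaki~\cite{Futaki}).

\begin{lemma}\label{lem:harm}
  We have $\cH=\cP+\cQ$, and $\ddb$ is injective on $\cQ$. For
  $q\in\cQ$ the vector field $\nabla q$ generates a one-parameter
  subgroup of $G$ preserving $\omega^n$.
\end{lemma}
\begin{proof}
  The flow of $\xi$ acts unitarily on the complex valued harmonic
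  functions of a given degree $d\le 2$. Up to conjugation it is thus
  enough to consider such an $h$ with $\xi h=\sqrt{-1}\tau h$ and
  $\tau\ge0$. The $(0,1)$ part of $\nabla\psi$ is
  $V=\frac12(r\partial_r+\sqrt{-1}\xi)$, so $Vh=\lambda h$ with
  $\lambda=(d-\tau)/2\le1$.

  Work in a unitary frame, and let
  $S_{\bar a\bar b}=\nabla_{\bar a}\nabla_{\bar b}h$. Since $h$ is
  harmonic and $\ric(\omega)=0$ we have $\nabla_aS_{\bar a\bar b}=0$.
  Differentiating $\psi_ah_{\bar a}=\lambda h$ gives
  $\psi_aS_{\bar a\bar b}=(\lambda-1)h_{\bar b}$. Therefore
  \[ \nabla_a(e^{-\psi}S_{\bar a\bar b})=(1-\lambda)e^{-\psi}h_{\bar b}. \]
  Pair this with $\chi^2\bar\partial h$, where $\chi$ has compact
  support in the regular set. Integration by parts and the
  Cauchy-Schwarz inequality give
  \[ \int\chi^2\big(|S|^2+(1-\lambda)|\bar\partial h|^2\big)e^{-\psi}\omega^n
    \le4\int|\partial\chi|^2|\bar\partial h|^2e^{-\psi}\omega^n. \]
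  By (B) and homogeneity, $|\nabla h|$ is locally bounded with
  polynomial growth. We can therefore let $\chi\to1$ in such a way that
  the right side tends to zero. If $\lambda<1$, it follows that $h$ is
  holomorphic. If $\lambda=1$, then $d=2$, $\tau=0$ and $S=0$.

  This shows that $\cH=\cP+\cQ$, and that $\nabla q$ is real
  holomorphic for $q\in\cQ$. The function $\nabla q(z_a)$ is
  holomorphic of degree $d_a$, so $\nabla q$ extends to a polynomial
  vector field on $\CC^N$ that is tangent to $X$ and commutes with the
  dilations. Its flow exists up to time one near $0$, hence everywhere
  by dilation. The flow preserves $\omega^n$ because $\Delta_\omega q=0$.
  Finally $\partial\bar\partial q(\bar V,V)=\bar VVq=q$, which gives
  the injectivity.
\end{proof}

We now describe the coordinates that we need. Let
$D_j=B(p,3\cdot2^{-j})\subset Z$. From now on $j$ is always taken to be
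sufficiently large.

\begin{definition}\label{def:gauge}
  A \emph{gauge} is a germ of a biholomorphism $\phi:(X,o)\to(Z,p)$
  together with a sequence $g_j\in G$, such that the maps
  $F_j=(\phi g_j)^{-1}:D_j\to X$ satisfy the following.
  \begin{enumerate}
  \item $\sup_{D_j}|r\circ F_j-2^jd_Z(p,\cdot)|\to0$.
  \item The metrics $\eta_j=4^j(\phi g_j)^*\omega_Z$ converge to
    $\omega$ smoothly on compact subsets of the regular part of $B_2$.
  \item Every subsequence of $\sigma_j=g_j^{-1}g_{j+1}$ has a further
    subsequence converging to some $\sigma\in G$ with
    $r\circ\sigma=r/2$.
  \end{enumerate}
\end{definition}

Condition (1) implies that $F_j(D_j)\cap B_2$ is open and closed in
$B_2$, so $\eta_j$ is defined on all of $B_2$. The three conditions are
preserved if we multiply the $g_j$ on the right by elements of $G$
tending to the identity, and we use this freedom to normalize the
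gauge.

Fix a smooth function $\chi_0\ge0$ with compact support in the regular
part of $B_1$, such that $\int\chi_0|\ddb q|^2\omega^n>0$ for all
nonzero $q\in\cQ$. For a real $(1,1)$-form $\beta$, let
$\pi(\beta)\in\cQ$ be the minimizer of
$\int\chi_0|\beta-\ddb q|^2\omega^n$. Then $\pi$ is linear,
$\pi(\ddb q)=q$ for $q\in\cQ$, and integration by parts shows that
\begin{equation}\label{eq:pi}
  \|\pi(\ddb v)\|\le C\|v\|.
\end{equation}

\begin{lemma}\label{lem:normal}
  Any gauge can be modified so that $\pi(\eta_j-\omega)=0$, and
  $\eta_j^n=e^{f_j}\omega^n$ with $|f_j|\le C2^{-j}$ on $B_2$.
\end{lemma}
\begin{proof}
  Near $o$ write $\eta=\phi^*\omega_Z=\ddb\varphi$ with $\varphi$
  continuous, and let $\ric(\eta)=c\eta$ and $\eta^n=e^f\omega^n$. Then
  $f+c\varphi$ is pluriharmonic on the regular set. A pluriharmonic
  function on the regular set of a normal space is locally bounded near
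  the singular set, by Grauert-Remmert~\cite{GR}. So $f$ is bounded
  near $o$, and since $\Delta_\eta f=-nc$, it is Lipschitz for $d_Z$ by
  (B). In the same way, for $g\in G$ the pluriharmonic function
  $\log(g^*\omega^n/\omega^n)$ is continuous at $o$. It is dilation
  invariant, hence constant. Thus $f_j-f\circ g_j$ is constant, and for
  any gauge we have
  \[ |f_j-f_j(o)|\le C2^{-j}\quad\text{on }B_2. \]
  Condition (2) now gives $f_j(o)\to0$. Replacing $g_j$ by
  $g_j\delta_{t_j}$ for suitable $t_j\to1$, we arrange that $f_j(o)=0$.

  For $q\in\cQ$ let $e_q\in G$ be the time one flow of $\nabla q$. Near
  $0\in\cQ$, the maps $q\mapsto\pi(e_q^*\eta_j-\omega)$ converge in
  $C^1$ to $q\mapsto\pi(e_q^*\omega-\omega)$. The limit vanishes at
  $0$, and its derivative there is $2\,\id$ because
  $\nabla q(\psi)=2q$. By the inverse function theorem these maps have
  zeros $q_j\to0$. We replace $g_j$ by $g_je_{q_j}$, which does not
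  change $f_j(o)$.
\end{proof}

Fix a gauge normalized in this way, and a potential $\varphi$ as in the
proof. Set
\[ u_j=4^j\varphi\circ g_j-\psi-P_j,\qquad E_j=E(u_j), \]
where $P_j\in\cP$ is chosen to minimize $\|u_j\|$. Then
$\eta_j=\omega+\ddb u_j$. Write $u_j=v+P+q$ with $\|v\|=E_j$,
$P\in\cP$ and $q\in\cQ$. The normalization says that
$q=-\pi(\ddb v)$, so $\|u_j\|\le\|v+q\|\le CE_j$ by \eqref{eq:pi}. Now
let $s<1$. By condition (1), once $j$ is large the balls of radius
$(1-s)/2$ about points of $B_s$ lie in $B_1$, for both $\omega$ and
$\eta_j$. Proposition~\ref{prop:nonc} then gives
\begin{equation}\label{eq:sup}
  \|u_j\|+\sup_{B_s}|u_j|\le C_s(E_j+2^{-j}).
\end{equation}

Consecutive scales are related by
\begin{equation}\label{eq:w}
  w_j:=u_{j+1}-4u_j\circ\sigma_j=(4\psi\circ\sigma_j-\psi)+(4P_j\circ\sigma_j-P_{j+1}).
\end{equation}
The right side is a sum of homogeneous functions, whose degrees lie in
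a fixed finite subset of $[0,2]$. Inverting a Vandermonde matrix, we
find:
\begin{itemize}
\item[($*$)] Each homogeneous component of $w_j$ is a finite linear
  combination of the functions $w_j\circ\delta_{2^{-i}}$, $i\ge1$, with
  coefficients independent of $j$.
\end{itemize}

We can now prove the decay estimate. Fix any
$0<\alpha<\min\{1,\mu-2\}$.

\begin{prop}\label{prop:decay}
  For all large $j$ we have
  $E_{j+1}\le2^{-\alpha}\max\{E_j,2^{-\alpha j}\}$.
\end{prop}
\begin{proof}
  Suppose that this fails along a subsequence, and put
  $\kappa_j=E_{j+1}$. Then $E_j\le2^\alpha\kappa_j$ and
  $2^{-j}/\kappa_j\to0$. By \eqref{eq:sup}, the functions
  $u_j/\kappa_j$ and $u_{j+1}/\kappa_j$ are bounded in $L^2(B_1)$, and
  in $L^\infty(B_s)$ for each $s<1$. The equation
  $\eta_j^n=e^{f_j}\omega^n$ can be written as
  \[ \Big(\int_0^1\Delta_{(1-t)\omega+t\eta_j}\,dt\Big)u_j=f_j. \]
  By condition (2), this linear operator converges smoothly to
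  $\Delta_\omega$ on compact subsets of the regular set, while
  $f_j/\kappa_j\to0$ uniformly. The same applies to $u_{j+1}$. By the
  interior $W^{2,p}$ estimates we can pass to a subsequence such that
  \[ u_j/\kappa_j\to h,\qquad u_{j+1}/\kappa_j\to h',\qquad\sigma_j\to\sigma. \]
  Here $h,h'$ are harmonic on $B_1$, and the functions converge weakly
  in $L^2(B_1)$ and locally uniformly on the regular set. In particular
  $E(h)\le2^\alpha$.

  Since $\sigma_j(B_1)\subset B_{2/3}$, the bounded convergence theorem
  shows that
  \[ 4u_j\circ\sigma_j/\kappa_j\to4h\circ\sigma\ \text{ in }L^2(B_1),\qquad
    w_j/\kappa_j\to h'-4h\circ\sigma\ \text{ in }L^2(B_{1/2}). \]
  By ($*$), each homogeneous component of $w_j/\kappa_j$ then converges
  in $L^2(B_1)$ to a linear combination of dilates of the harmonic
  function $h'-4h\circ\sigma$. These limits are harmonic and
  homogeneous of degree at most $2$, so they lie in $\cH$. Thus
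  $u_{j+1}/\kappa_j$ converges strongly in $L^2(B_1)$ to an element of
  $4h\circ\sigma+\cH$. Using \eqref{eq:gap} we get
  \[ 1=\lim E(u_{j+1}/\kappa_j)=E(4h\circ\sigma)\le2^{2-\mu+\alpha}<1, \]
  a contradiction.
\end{proof}

It remains to sum the changes of coordinates.

\begin{prop}\label{prop:conv}
  If a gauge exists, then the conclusion of Theorem~\ref{thm:main}
  holds.
\end{prop}
\begin{proof}
  Proposition~\ref{prop:decay} gives $E_j\le C2^{-\alpha j}$. By
  \eqref{eq:sup}, both $|u_j|$ and $|w_j|$ are at most
  $C2^{-\alpha j}$ on $B_{1/2}$, and by ($*$) the degree two component
  of $w_j$ satisfies such a bound on $B_1$. Average this component
  along the flow of $\xi$. This removes the pluriharmonic term in
  \eqref{eq:w} and leaves the other term unchanged, so by homogeneity
  \[ |4\psi\circ\sigma_j-\psi|\le C2^{-\alpha j}\psi\quad\text{on }X. \]
  Let $\gamma_j=\delta_{2^{-j}}g_j^{-1}$ and
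  $\psi_j=\psi\circ\gamma_j$. Composing the last inequality with
  $g_{j+1}^{-1}$ gives $|\psi_j-\psi_{j+1}|\le C2^{-\alpha j}\psi_{j+1}$.
  Hence the $\psi_j$ are uniformly comparable to $\psi$, and they have
  a limit $\psi_\infty$ with
  $|\psi_j-\psi_\infty|\le C2^{-\alpha j}\psi_\infty$. The components
  of $\gamma_j$ and $\gamma_j^{-1}$ are then uniformly bounded on
  $B_1$. So a subsequence of the $\gamma_j$ converges to some
  $\gamma\in G$, and $\psi_\infty=\psi\circ\gamma$.

  The bound for $u_j$ on $B_{1/2}$ says that
  \[ |\varphi-\psi_j-4^{-j}P_j\circ g_j^{-1}|\le C2^{-(2+\alpha)j}
    \quad\text{on }\{\psi_j<4^{-j}/8\}. \]
  We may replace $\psi_j$ by $\psi_\infty$ on the left side. After
  replacing $\phi,\varphi$ by
  $\phi\circ\gamma^{-1},\varphi\circ\gamma^{-1}$, we obtain
  $\tilde P_j\in\cP$ with
  \[ |\varphi-\psi-\tilde P_j|\le C2^{-(2+\alpha)j}\quad\text{on }B_{2^{-j-2}}. \]
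  It follows by rescaling that the degree $d$ component of
  $\tilde P_{j+1}-\tilde P_j$ is at most $C2^{-(2+\alpha-d)j}$ on
  $B_1$. Since $d\le2$ these bounds are summable, and $\tilde P_j$
  converges to some $P\in\cP$ with
  $|P-\tilde P_j|\le C2^{-(2+\alpha)j}$ on $B_{2^{-j}}$. The function
  $u=\varphi-\psi-P$ is as required.
\end{proof}

\section{Existence of a gauge}\label{sec:gauge}
In this section we assume that the germs $(Z,p)$ and $(X,o)$ are
biholomorphic. Let $\mathcal{O}$ be the ring of holomorphic germs at
$0\in\CC^N$, with maximal ideal $\fm$. For an analytic germ $Y$ at $0$,
let $I(Y)\subset\mathcal{O}$ be its ideal. Let $I_d(Y)$ be the space of
degree $d$ parts of those elements of $I(Y)$ that have no terms of
degree less than $d$.

We use the following description of the convergence to the tangent
cone, from Donaldson-Sun \cite[Sections 3.2 and 3.3]{DS17}. It holds
without our assumption on the germs, and is also summarized in
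\cite[Section 3]{Zhang}. For a suitable choice of $X\subset\CC^N$,
there is an embedding $(Z,p)\subset(\CC^N,0)$ of germs, and there are
$L_j\in GL(N,\CC)$ commuting with the dilations, with these properties.
\begin{itemize}
\item[(D1)] The distance from $\delta_{1/2}L_{j+1}L_j^{-1}$ to $U(N)$
  tends to zero.
\item[(D2)] The maps $L_j:D_j\to\CC^N$ converge uniformly to the
  inclusion of $B_3$, under the Gromov-Hausdorff convergence
  $(Z,4^j\omega_Z,p)\to(X,\omega,o)$. The metrics and complex
  structures converge smoothly on the regular set.
\item[(D3)] For each $d$ we have $I_d(L_jZ)\to I_d(X)$ in the
  Grassmannian. This is the convergence of the weighted tangent cones
  of $L_jZ$ to $X$ in the multigraded Hilbert scheme.
\end{itemize}
In \cite{DS17} the convergence holds up to unitary maps commuting with
the dilations, which we have absorbed into the $L_j$. From (D1) we get
the operator norm bounds
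\begin{equation}\label{eq:L}
  |(\delta_{2^{-j}}L_j)^{\pm1}|\le2^{o(j)}.
\end{equation}

Call a germ $\theta$ of a biholomorphism of $(\CC^N,0)$
\emph{admissible} if the limit
\[ \theta^0=\lim_{t\to\infty}\delta_t\theta\delta_t^{-1} \]
exists. This means that each component $\theta_a$ has no terms of
degree less than $d_a$, and then $\theta^0_a$ is its degree $d_a$ part.
The map $\theta^0$ commutes with the dilations and has the same
Jacobian determinant at $0$ as $\theta$, so it is a polynomial
automorphism of $\CC^N$. The admissible germs form a group, and
$\theta\mapsto\theta^0$ is a homomorphism.

The next lemma is the only place where the assumption on the germs
enters. Its proof uses the familiar description of the points attracted
to a fixed point of a torus action, as in
Bia\l ynicki-Birula~\cite{BB}. It also uses the strong Artin
approximation theorem, due in the analytic case to
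Wavrik~\cite{Wavrik} (see also the survey~\cite{Rond}): \emph{given a
finite system of convergent power series equations $F(z,y)=0$ and an
integer $m$, there is a $k$ such that every solution $y(z)$ modulo
$\fm^k$ with $y(0)=0$ agrees modulo $\fm^m$ with an exact convergent
solution.}

\begin{lemma}\label{lem:jets}
  There are admissible germs $\phi_j$ with $\phi_j(X)=Z$, such that
  $L_j\phi_j^0\to\id$.
\end{lemma}
\begin{proof}
  We first reduce to finite jets. Fix $m$ with $m\min d_a>\max d_a$, so
  that admissibility and $\theta^0$ depend only on $\theta$ modulo
  $\fm^m$. Let $R_i$ and $R'_l$ generate $I(X)$ and $I(Z)$, and apply
  Wavrik's theorem to the system
  \[ z_aR'_l(y)=\sum_iy_{ali}R_i(z)\quad\text{for all }a,l, \]
  in the unknowns $y=(y_1,\ldots,y_N)$ and $y_{ali}$. The factors $z_a$
  allow us to take all unknowns to vanish at $0$. We obtain $k\ge m$
  such that any invertible germ $\theta$ with
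  $\theta^*I(Z)\subset I(X)+\fm^k$ agrees modulo $\fm^m$ with an
  invertible germ mapping $X$ into $Z$. The image is all of $Z$, since
  both germs are irreducible of dimension $n$.

  Write $[Y]$ for the image of $I(Y)$ in $\mathcal{O}/\fm^k$. The
  linear algebraic group $\Gamma$ of invertible germs modulo $\fm^k$
  acts on the Grassmannian of $\mathcal{O}/\fm^k$, with
  $\theta[Y]=[\theta(Y)]$. It is now enough to find admissible
  $\theta_j\in\Gamma$ with $\theta_j[X]=[Z]$ and $L_j\theta_j^0\to\id$.
  Like any orbit of an algebraic group, $\Gamma[X]$ is a locally closed
  submanifold. It contains $[Z]$, because an isomorphism between two
  germs in $(\CC^N,0)$ extends to the ambient space.

  We claim that
  \begin{equation}\label{eq:claim}
    [\delta_tL_jZ]\to[X]\quad\text{as }j\to\infty,\text{ uniformly in }t\ge1.
  \end{equation}
  These subspaces have the same dimension, and $[X]$ is spanned by the
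  images of the $I_d(X)$. So it suffices to approximate a given
  $R\in I_d(X)$. By (D3) we have $R=\lim R^{(j)}$ with
  $R^{(j)}\circ L_j\in I_d(Z)$. Fix a linear map
  $T:I_d(Z)\to\mathcal{O}$, whose values have only terms of degree
  greater than $d$, such that $\id+T$ maps into $I(Z)$. Then
  \[ R^{(j)}+t^d\,T(R^{(j)}\circ L_j)\circ L_j^{-1}\delta_t^{-1}\in I(\delta_tL_jZ). \]
  By \eqref{eq:L}, the part of degree $e>d$ has size at most
  $t^{d-e}2^{(d-e)j+o(j)}$. This proves \eqref{eq:claim}.

  Conjugation by $\delta_t$ acts on the Lie algebra of $\Gamma$, and we
  write this action as $v\mapsto v^t$. It multiplies each monomial
  vector field by a real power of $t$. Since $\delta_t$ fixes $[X]$,
  the Lie algebra of the stabilizer of $[X]$ is invariant, and so has
  an invariant complement $\mathfrak{s}$. For $v\in\mathfrak{s}$ let
  $\Theta(v)=\exp(v)[X]$, so that $\Theta(v^t)=\delta_t\Theta(v)$. For
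  some $\epsilon>0$, $\Theta$ is a homeomorphism from
  $\{|v|<2\epsilon\}$ onto a neighborhood of $[X]$ in its orbit. By
  \eqref{eq:claim} we can write $[L_jZ]=\Theta(v_j)$ with $v_j\to0$,
  and for large $j$ we have
  \[ \Theta(v_j^t)\in\Theta(\{|v|<\epsilon\})\quad\text{for all }t\ge1. \]
  By injectivity, $|v_j^t|$ never equals $\epsilon$ for $t\ge1$, so it
  stays below $\epsilon$. Thus no positive powers of $t$ occur in
  $v_j^t$, and as $t\to\infty$ it converges to the dilation invariant
  part $v_j^0$ of $v_j$. It follows that $\theta_j=L_j^{-1}\exp(v_j)$
  is admissible, with $\theta_j[X]=[Z]$ and
  $L_j\theta_j^0=\exp(v_j^0)\to\id$.
\end{proof}

\begin{prop}\label{prop:gauge}
  A gauge exists.
\end{prop}
\begin{proof}
  Let $\phi$ be one of the $\phi_j$, and set $A_j=L_j\phi_j^0$ and
  $g_j=(\phi^{-1}\phi_j)^0$. The germ $\phi^{-1}\phi_j$ preserves $X$,
  hence so does the limit $g_j$ of its conjugates, and $g_j\in G$. With
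  $\Phi=\phi^0\phi^{-1}$ we have
  \[ F_j=(\phi g_j)^{-1}=A_j^{-1}\circ(L_j\Phi L_j^{-1})\circ L_j. \]
  Since $\Phi^0=\id$, there is an $\epsilon>0$ such that each
  $\Phi_a-z_a$ has only terms of degree at least $d_a+\epsilon$. By
  \eqref{eq:L} it follows that $L_j\Phi L_j^{-1}-\id$ is at most
  $2^{-\epsilon j+o(j)}$ on any bounded set. Also $A_j^{\pm1}\to\id$
  locally uniformly. So by (D2) the maps $F_j:D_j\to X$ converge
  uniformly to the inclusion of $B_3$.

  Condition (1) of Definition~\ref{def:gauge} follows, since $r$ is
  uniformly continuous on bounded subsets of $X\subset\CC^N$. For
  condition (2), let $\iota_j$ be the embeddings into $Z$ that realize
  the smooth convergence in (D2) near a compact subset of the regular
  set. The maps $F_j\iota_j$ converge uniformly to the identity, and
  they are holomorphic for complex structures that converge smoothly.
  They therefore converge smoothly, and so $\eta_j\to\omega$. Finally,
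  \[ \sigma_j=g_j^{-1}g_{j+1}=A_j^{-1}L_jL_{j+1}^{-1}A_{j+1}, \]
  so by (D1) every subsequence has a further subsequence converging to
  some $\sigma\in G$. Since $F_j=\sigma_jF_{j+1}$, condition (1)
  implies that $r\circ\sigma=r/2$. This is condition (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Combine Propositions~\ref{prop:gauge} and~\ref{prop:conv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} W.~K. Allard and F.~J. Almgren, \emph{On the radial
    behavior of minimal surfaces and the uniqueness of their tangent
    cones}, Ann. of Math. \textbf{113} (1981).

\bibitem{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of
    algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem{CCT} J.~Cheeger, T.~H. Colding and G.~Tian, \emph{On the
    singularities of spaces with bounded Ricci curvature}, Geom. Funct.
  Anal. \textbf{12} (2002).

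\bibitem{CT} J.~Cheeger and G.~Tian, \emph{On the cone structure at
    infinity of Ricci flat manifolds with Euclidean volume growth and
    quadratic curvature decay}, Invent. Math. \textbf{118} (1994).

\bibitem{Chiu} S.-K. Chiu, \emph{Subquadratic harmonic functions on
    Calabi-Yau manifolds with maximal volume growth}, Comm. Pure Appl.
  Math. \textbf{77} (2024).

\bibitem{CS} S.-K. Chiu and G.~Sz\'ekelyhidi, \emph{Higher regularity
    for singular K\"ahler-Einstein metrics}, Duke Math. J. \textbf{172}
  (2023), arXiv:2202.11083.

\bibitem{CH} R.~J. Conlon and H.-J. Hein, \emph{Asymptotically conical
    Calabi-Yau manifolds, I}, Duke Math. J. \textbf{162} (2013).

\bibitem{DS14} S.~Donaldson and S.~Sun, \emph{Gromov-Hausdorff limits
    of K\"ahler manifolds and algebraic geometry}, Acta Math.
  \textbf{213} (2014).

\bibitem{DS17} S.~Donaldson and S.~Sun, \emph{Gromov-Hausdorff limits
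    of K\"ahler manifolds and algebraic geometry, II}, J. Differential
  Geom. \textbf{107} (2017), arXiv:1507.05082.

\bibitem{EGZ} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Singular
    K\"ahler-Einstein metrics}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem{Futaki} A.~Futaki, \emph{K\"ahler-Einstein metrics and
    integral invariants}, Lecture Notes in Math. \textbf{1314},
  Springer, 1988.

\bibitem{GR} H.~Grauert and R.~Remmert, \emph{Plurisubharmonische
    Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956).

\bibitem{HS} H.-J. Hein and S.~Sun, \emph{Calabi-Yau manifolds with
    isolated conical singularities}, Publ. Math. IH\'ES \textbf{126}
  (2017).

\bibitem{Huang} X.-T. Huang, \emph{On the asymptotic behavior of the
    dimension of spaces of harmonic functions with polynomial growth},
  J. Reine Angew. Math. \textbf{762} (2020), arXiv:1705.05008.

\bibitem{Jiang} R.~Jiang, \emph{Cheeger-harmonic functions in metric
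    measure spaces revisited}, J. Funct. Anal. \textbf{266} (2014),
  arXiv:1307.1334.

\bibitem{LWX} C.~Li, X.~Wang and C.~Xu, \emph{Algebraicity of the
    metric tangent cones and equivariant K-stability}, J. Amer. Math.
  Soc. \textbf{34} (2021).

\bibitem{LX} C.~Li and C.~Xu, \emph{Stability of valuations: higher
    rational rank}, Peking Math. J. \textbf{1} (2018).

\bibitem{Liu} J.~Liu, \emph{Complete Ricci-flat K\"ahler metrics with
    prescribed asymptotic cones}, arXiv:2612.13279.

\bibitem{Rond} G.~Rond, \emph{Artin approximation}, J. Singul.
  \textbf{17} (2018), arXiv:1506.04717.

\bibitem{Savin} O.~Savin, \emph{Small perturbation solutions for
    elliptic equations}, Comm. Partial Differential Equations
  \textbf{32} (2007).

\bibitem{Sz20} G.~Sz\'ekelyhidi, \emph{Uniqueness of some Calabi-Yau
    metrics on $\mathbf{C}^n$}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem{Wavrik} J.~J. Wavrik, \emph{A theorem on solutions of analytic
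    equations with applications to deformations of complex structures},
  Math. Ann. \textbf{216} (1975).

\bibitem{Zhang} J.~Zhang, \emph{On polynomial convergence to tangent
    cones for singular K\"ahler-Einstein metrics}, arXiv:2407.07382.

\end{thebibliography}

\end{document}
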